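\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\pp}[1]{{\mathfrak #1}}
\newcommand{\ff}{\mathbf f}
\newcommand{\sss}{\mathbf s}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\title[Fulton's Axioms in Every Dimension]{\sc Fulton's Axioms for
Intersection Multiplicity in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fulton's axioms for the intersection multiplicity of two
plane curves determine the intersection multiplicity of $n$
hypersurfaces in every regular local ring of dimension $n$. That is, a
function on parameter ideals that turns products of generators into
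sums is a constant multiple of the colength. The function may take
values in any abelian group, and the ring may be ramified or have a
finite residue field. We first use linkage to split such a function
into contributions of irreducible curves, and then compare these
contributions on regular surfaces. As an application, the $n$-variate
rules of Marcus, Moreno Maza and Vrbik suffice to derive the
multiplicity of every isolated zero of a square polynomial system. For
$n\geq 3$, unlike in the plane, such a derivation may have to use
subtraction.
\end{abstract}

\maketitle

Let $R$ be a regular local ring of dimension $n$ with maximal ideal
$\pp m$, and let $f_1,\dots,f_n$ generate an ideal of finite colength.
The colength $\ell(R/(f_1,\dots,f_n))$ is the intersection multiplicity
of the hypersurfaces $f_i=0$. It depends only on the ideal, and for
$\ff=f_1,\dots,f_{n-1}$ it satisfies
\begin{equation}\label{eq:add}
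\ell(R/(\ff,gh))=\ell(R/(\ff,g))+\ell(R/(\ff,h)).
\end{equation}
Fulton \cite[Section~3.3]{F1} showed that for plane curves these two
properties, together with the value $1$ at the coordinate axes,
determine the multiplicity. His proof is an algorithm, which rewrites
the generators until one of them factors and then applies
(\ref{eq:add}). In this paper we settle the question whether the same
properties determine the multiplicity when $n\geq3$.

The question arises from attempts to extend Fulton's algorithm. Marcus,
Moreno Maza and Vrbik \cite{MMV} formulated his rules for $n$
polynomials and gave a reduction to fewer variables that works under
genericity assumptions ({\em cf.}~\cite{V}). Moreno Maza and Sandford
\cite{MS} applied the rules directly and obtained a partial algorithm,
which fails on some inputs. The related Euclidean methods of Hilmar and
Smyth \cite{HS} and of Cheng and Gao \cite{CG} allow negative terms,
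but treat two polynomials only. These works leave open whether the
rules themselves are sufficient for every system, and we know of no
earlier answer for any $n\geq 3$.

Our main result, Theorem~\ref{main}, gives an affirmative answer in
every regular local ring: a function $\chi$ that has the two properties
above and takes values in an abelian group satisfies
\begin{equation}\label{eq:main}
\chi(f_1,\dots,f_n)=\ell(R/(f_1,\dots,f_n))\cdot\chi(\pp m).
\end{equation}
Hence every intersection multiplicity follows from finitely many
instances of Fulton's rules, see Corollary~\ref{complete}. We do not
bound the number of instances, and we do not claim an efficient
algorithm. Theorem~\ref{subtraction} shows that for $n\geq3$ no
procedure that only rewrites and factors can be complete.

The proof uses linkage in the sense of Peskine and Szpiro \cite{PS} to
isolate one component of a complete intersection. Some further ideas
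are borrowed from $K$-theory. The reduction of orders in
Theorem~\ref{threedim} is modeled on Milnor's computation for rational
function fields \cite{Mi}. The surface in Theorem~\ref{surface} plays
the role of the cylinder in Quillen's proof of Gersten's conjecture
\cite{Q}, and its construction starts from a factorization like those
of \cite{AFH}. We do not use Gersten's conjecture itself, which fails
for some ramified rings \cite{O}.

Section~\ref{intro} sets up the axioms and recalls the theorems of
Fulton and Kato that we need. In Section~\ref{curves} we attach to
$\chi$ a homomorphism on the function field of each curve.
Section~\ref{reciprocity} establishes reciprocity formulas among these
homomorphisms, and Section~\ref{colength} deduces (\ref{eq:main}). In
Section~\ref{comparison} we return to polynomial systems and compare
the result with the algorithm in the plane.

\section{Introduction to Additive Functions}\label{intro}

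Throughout, $(R,\pp m)$ is a regular local ring of dimension $n\geq1$
and $A$ is an abelian group. A {\em system} is a sequence of $n$
elements of $R$ generating an ideal of finite colength, possibly the
unit ideal. A function $\chi$ from systems to $A$ is {\em additive} if
\begin{itemize}
\item[(A1)] its value depends only on the ideal generated by the
system, and
\item[(A2)] $\chi(f_1,\dots,f_{n-1},gh)=\chi(f_1,\dots,f_{n-1},g)
+\chi(f_1,\dots,f_{n-1},h)$ whenever the left-hand side is defined.
\end{itemize}
By (A1), the rule (A2) holds in every position. Taking $g=h=1$ shows
that $\chi$ vanishes on the unit ideal. We say that $R$ has the {\em
uniqueness property} if every additive function satisfies
(\ref{eq:main}). The colength is additive because $R$ is
Cohen-Macaulay. Thus, after subtracting $\ell\cdot\chi(\pp m)$, the
property says that $\chi(\pp m)=0$ implies $\chi=0$.

We use prime avoidance in two forms \cite[Theorems~81 and~124]{Kap}.
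The first allows two of the ideals being avoided to be non-prime. The
second, which we call {\em coset avoidance}, says that if an ideal
$\pp c$ lies in none of finitely many primes, then every coset
$a+\pp c$ has an element outside all of them. We also use that in a
local ring the generators of an ideal $\pp a$ may be changed by
elements of the maximal ideal times $\pp a$ without changing $\pp a$.

\begin{lemma}\label{reductions}
\begin{itemize}
\item[(a)] If the completion $\widehat R$ has the uniqueness property,
then so does $R$.
\item[(b)] Assume that $n\geq2$ and that the uniqueness property holds
in dimension $n-1$. If $\chi$ is additive and $\chi(\pp m)=0$, then
$\chi$ vanishes on every system containing an element
$x\in\pp m\setminus\pp m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Every system of $\widehat R$ generates the same ideal as a sufficiently
close system of $R$. So an additive function on $R$ defines a function
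on the systems of $\widehat R$ that satisfies (A1). To check (A2),
approximate $f_1,\dots,f_{n-1},g,h$ so closely that none of the three
ideals changes. This proves (a). For (b), notice that $\chi(x,\,\cdot\,)$
is an additive function on $R/(x)$.
\end{proof}

We include the proof of the following theorem, since it is usually
stated for polynomial rings.

\begin{theorem}[Fulton {\cite[Section~3.3]{F1}}]\label{fulton}
The uniqueness property holds for $n\leq2$.
\end{theorem}

\begin{proof}
The case $n=1$ is clear. Let $n=2$ and $\chi(\pp m)=0$, and fix
$y\in\pp m\setminus\pp m^2$. We induct on the colength of a system
$f,g$ in $\pp m$. Since $R/(y)$ is a discrete valuation ring, we may
assume that $g-af=yh$ for some $a,h\in R$. Then
$\chi(f,g)=\chi(f,y)+\chi(f,h)$. The first term vanishes by
Lemma~\ref{reductions}(b), and $(f,h)$ has smaller colength than
$(f,g)$ by (\ref{eq:add}).
\end{proof}

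Now let $R$ be complete. We call a prime ideal $\pp p$ a {\em curve} if
$\dim R/\pp p=1$ and a {\em surface} if $\dim R/\pp p=2$, and we write
$k(\pp p)$ for its residue field. For a discrete valuation $v$, the
{\em tame symbol} of $a$ and $b$ is the residue class of
$(-1)^{v(a)v(b)}\,b^{v(a)}/a^{v(b)}$. Let $\pp q$ be a surface and let
$S$ be the normalization of $R/\pp q$, a finite local $R$-algebra. For
a curve $\pp p\supset\pp q$ and $a,b\in k(\pp q)^*$ we set
\[
\partial^{\pp q}_{\pp p}(a,b)=\prod_{\pp P}
\Nm_{k(\pp P)/k(\pp p)}\big(\mbox{tame symbol of $a$ and $b$ at }
\pp P\big)\ \in k(\pp p)^*,
\]
where $\pp P$ runs over the primes of $S$ lying over $\pp p$. This
pairing is bimultiplicative and antisymmetric, and it is trivial for
almost all $\pp p$. If $a\in R\setminus\pp q$ and
$b\in R\setminus\pp p$, then \cite[Example~A.3.1]{F2} gives
\begin{equation}\label{eq:tame}
\partial^{\pp q}_{\pp p}(a,b)=b^{\,\ell(R_{\pp p}/(\pp q,a))}.
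\end{equation}

Kato proved that on an excellent scheme the composite of two successive
residue maps in Milnor $K$-theory is zero. We need the following case,
which is that of the symbol $\{f,g,h\}$.

\begin{theorem}[Kato {\cite[Proposition~1]{K}}]\label{kato}
Let $R$ be complete of dimension $3$, let $f,g,h\in R$ be nonzero and
pairwise coprime, and let $\pp p$ be a curve. Then
\[
\prod_{\pp q\ni f}\partial^{\pp q}_{\pp p}(g,h)^{v_{\pp q}(f)}\
\prod_{\pp q\ni g}\partial^{\pp q}_{\pp p}(h,f)^{v_{\pp q}(g)}\
\prod_{\pp q\ni h}\partial^{\pp q}_{\pp p}(f,g)^{v_{\pp q}(h)}=1,
\]
where $\pp q$ runs over surfaces contained in $\pp p$ and $v_{\pp q}$
is the valuation of $R_{\pp q}$.
\end{theorem}

\section{Linkage and the Contribution of a Curve}\label{curves}

We prove the uniqueness property by induction on $n$. By
Lemma~\ref{reductions} and Theorem~\ref{fulton}, it suffices to show
that $\chi=0$ in the following situation.

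\begin{assumption}\label{assume}
The ring $R$ is complete of dimension $n\geq3$, every regular local
ring of dimension $n-1$ has the uniqueness property, and $\chi$ is an
additive function on $R$ with $\chi(\pp m)=0$.
\end{assumption}

Let $\ff=f_1,\dots,f_{n-1}$ be a regular sequence in $\pp m$. The total
ring of quotients of $R/(\ff)$ is
$Q=\prod_{\pp p}R_{\pp p}/(\ff)$, where $\pp p$ runs over the curves
containing $\ff$. By (A1) and (A2), the map $g\mapsto\chi(\ff,g)$ on
nonzerodivisors of $R/(\ff)$ extends to a homomorphism
$\chi_{\ff}:Q^*\to A$. For a curve $\pp p\supset(\ff)$ and
$u\in R_{\pp p}^*$, let $u_{\pp p}\in Q^*$ have component $u$ at
$\pp p$ and component $1$ elsewhere, and set
\[
[\ff;u]_{\pp p}=\chi_{\ff}(u_{\pp p}).
\]
We put $[\ff;u]_{\pp p}=0$ if $(\ff)\not\subset\pp p$. The bracket
depends on $\ff$ only through the ideal $(\ff)$ of $R$. If $g$ is a
nonzerodivisor on $R/(\ff)$, then
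\begin{equation}\label{eq:split}
\chi(\ff,g)=\sum_{\pp p\supset(\ff)}[\ff;g]_{\pp p}.
\end{equation}
The next lemma shows that a curve can be separated from the curves
linked to it.

\begin{lemma}\label{link}
Let $\pp p$ be a curve and $u\in R_{\pp p}^*$.
\begin{itemize}
\item[(a)] If $\sss=s_1,\dots,s_{n-2}$ and $\sss,gh$ is a regular
sequence in $\pp p$, then
$[\sss,gh;u]_{\pp p}=[\sss,g;u]_{\pp p}+[\sss,h;u]_{\pp p}$.
\item[(b)] If $\ff$ and $\ff'$ are regular sequences of length $n-1$ in
$\pp p$ with $(\ff)R_{\pp p}=(\ff')R_{\pp p}$, then
$[\ff;u]_{\pp p}=[\ff';u]_{\pp p}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $u_{\pp p}=a/b$ in the total ring of quotients of
$R/(\sss,gh)$, with $a,b\in R$. The same fraction represents
$u_{\pp p}$ modulo $(\sss,g)$ if $g\in\pp p$, and it represents $1$ if
$g\notin\pp p$. The same holds for $h$. Now apply (A2) to
$\chi(\sss,gh,a)$ and $\chi(\sss,gh,b)$, and subtract.

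For (b), assume first that $\ff=\sss,f$ and $\ff'=\sss,f'$. The ideal
$(\sss,f'):f$ is not contained in $\pp p$. As it contains $f'$, it lies
in no minimal prime of $(\sss)$. Choose $g$ in this ideal outside all
these primes and outside $\pp p$, and write $gf\equiv g'f'$ modulo
$(\sss)$. Since $f$ and $f'$ are nonzerodivisors that generate the same
ideal of $R_{\pp p}/(\sss)$, we have $g'\notin\pp p$. By (a),
\[
[\sss,f;u]_{\pp p}=[\sss,gf;u]_{\pp p}
=[\sss,g'f';u]_{\pp p}=[\sss,f';u]_{\pp p}.
\]

In general, let $\pp a=(\ff)R_{\pp p}\cap R$. Call a sequence of $n-1$
elements of $\pp a$ {\em good} if it is regular on $R$ and generates
$\pp aR_{\pp p}$. We choose $h_1,\dots,h_{n-1}\in\pp a$ so that
\[
h_1,\dots,h_i,f_{i+1},\dots,f_{n-1}
\quad\mbox{and}\quad
h_1,\dots,h_i,f'_{i+1},\dots,f'_{n-1}
\]
are good for every $i$. The element $h_i$ has to avoid finitely many
primes of height $n-2$, and its class has to avoid two hyperplanes in
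$\pp aR_{\pp p}/\pp p\pp aR_{\pp p}$. This is possible by prime
avoidance with two non-prime ideals. Thus $\ff$ and $\ff'$ are both
joined to $h_1,\dots,h_{n-1}$ by steps that change one element, and the
first case applies to each step.
\end{proof}

\begin{theorem}\label{localize}
With assumptions as in $\ref{assume}$, there are homomorphisms
$\chi_{\pp p}:k(\pp p)^*\to A$, one for each curve $\pp p$, with the
following properties.
\begin{itemize}
\item[(a)] If $\ff$ is a regular sequence of length $n-1$ in $\pp m$
and $g$ is a nonzerodivisor on $R/(\ff)$, then
\[
\chi(\ff,g)=\sum_{\pp p\supset(\ff)}
\ell(R_{\pp p}/(\ff))\,\chi_{\pp p}(g).
\]
\item[(b)] If $\pp p\not\subset\pp m^2$, then $\chi_{\pp p}=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\pp p$ and $u\in R_{\pp p}^*$. Let $\pp b$ be a proper ideal of
$R_{\pp p}$ generated by a system, which has $n-1$ elements. Clear
denominators and add elements of $\pp p(\pp b\cap R)$ to the
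generators. The latter ideal has height $n-1$, so by coset avoidance we
obtain a regular sequence $\ff$ of $R$ that generates $\pp b$. By
Lemma~\ref{link}(b), the element $\psi_u(\pp b)=[\ff;u]_{\pp p}$ is
well defined. Set $\psi_u(R_{\pp p})=0$.

We claim that $\psi_u$ is an additive function on $R_{\pp p}$. Only
(A2) needs proof, and only for a system $\sss,gh$ with
$\sss,g,h$ in $\pp p$. Let $\pp b=(\sss,gh)R_{\pp p}$. Adding elements
of $\pp p(\pp b\cap R)$ to $s_1,\dots,s_{n-2},g,h$ changes none of the
three ideals of $R_{\pp p}$ involved. In this way we can make $\sss$ a
regular sequence of $R$, and $g$ and $h$ nonzerodivisors on
$R/(\sss)$. The claim now follows from Lemma~\ref{link}(a).

Since $\dim R_{\pp p}=n-1$, the uniqueness property gives
\[
[\ff;u]_{\pp p}=\ell(R_{\pp p}/(\ff))\,\psi_u(\pp pR_{\pp p}).
\]
Define $\chi_{\pp p}(u)=\psi_u(\pp pR_{\pp p})$. Computing it with a
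sequence that generates $\pp pR_{\pp p}$ shows that it depends only on
the class of $u$ in $k(\pp p)^*$, and that it is a homomorphism. Part
(a) now follows from (\ref{eq:split}).

If $x\in\pp p\setminus\pp m^2$, then $R/(x)$ is regular, so $x$ belongs
to a regular system of parameters of $R_{\pp p}$. Hence the sequence
$\ff$ that generates $\pp pR_{\pp p}$ can be chosen with $f_1=x$. Then
$\chi_{\ff}=0$ by Lemma~\ref{reductions}(b), which proves (b).
\end{proof}

\section{Reciprocity Formulas}\label{reciprocity}

We keep Assumption~\ref{assume}. For a surface $\pp q$ and
$a,b\in k(\pp q)^*$, define
\[
\delta_{\pp q}(a,b)=\sum_{\pp p\supset\pp q}
\chi_{\pp p}\big(\partial^{\pp q}_{\pp p}(a,b)\big),
\]
where the sum is over curves. This pairing is antisymmetric and turns
products in either variable into sums. Our goal in this section is to
show that it vanishes in enough cases.

We say that $a,b\in R\setminus\pp q$ are {\em disjoint on} $\pp q$ if
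no curve contains $(\pp q,a,b)$. In this case (\ref{eq:tame}) gives
\begin{equation}\label{eq:disjoint}
\delta_{\pp q}(a,b)=
\sum_{\pp p\supset(\pp q,a)}\ell(R_{\pp p}/(\pp q,a))\,\chi_{\pp p}(b)
-\sum_{\pp p\supset(\pp q,b)}\ell(R_{\pp p}/(\pp q,b))\,\chi_{\pp p}(a).
\end{equation}

\begin{lemma}\label{weak}
Let $\pp q$ be a surface such that $\pp qR_{\pp p}$ is generated by
$n-2$ elements for every curve $\pp p\supset\pp q$. If $a$ and $b$ are
disjoint on $\pp q$, then $\delta_{\pp q}(a,b)=0$.
\end{lemma}

\begin{proof}
By antisymmetry we may assume that $b\in\pp m$, the case of two units
being trivial. Let $\pp p_1,\dots,\pp p_m$ be the curves containing
$(\pp q,b)$. By the Chinese remainder theorem there are elements
$\sss=s_1,\dots,s_{n-2}$ of $\pp q$ that generate $\pp qR_{\pp p_j}$
for every $j$. We may change them by elements of
$\pp q\pp p_1\cdots\pp p_m$, and this ideal lies in no prime of height
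at most $n-2$ that contains $b$. So by coset avoidance we may assume
that $b,\sss$ is a regular sequence.

Write $(\sss)=\pp q\cap\pp q'$, where $\pp q'$ is the intersection of
the primary components other than $\pp q$. No $\pp p_j$ contains
$\pp q'$. Hence every curve containing $(\sss,b)$ contains exactly one
of $\pp q$ and $\pp q'$. Choose $e\in\pp q'$ outside
$\pp p_1,\dots,\pp p_m$, choose $e'\in\pp q$ outside the curves
containing $(\pp q',b)$, and set
\[
a_1=ea+e',\qquad a_2=e+e'.
\]
Then $\sss,a_i,b$ is a system for $i=1,2$.

Theorem~\ref{localize}(a) expands $\chi(\sss,a_i,b)$ along the curves
containing $(\sss,a_i)$, and also along those containing $(\sss,b)$.
(The first sum is empty if $a_i$ is a unit.) We subtract the two
expansions and use the formula
\[
\ell(R_{\pp p}/(\sss,c))=\sum_{\pp r}\ell(R_{\pp r}/(\sss))\,
\ell(R_{\pp p}/(\pp r,c)),
\]
in which $c$ is a nonzerodivisor on $R/(\sss)$ and $\pp r$ runs over
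the minimal primes of $(\sss)$ \cite[Lemma~A.2.7]{F2}. By
(\ref{eq:disjoint}) the result is
\[
\sum_{\pp r}\ell(R_{\pp r}/(\sss))\,\delta_{\pp r}(a_i,b)=0
\qquad(i=1,2).
\]
The fraction $a_1/a_2$ equals $a$ in $k(\pp q)$ and equals $1$ in
$k(\pp r)$ for $\pp r\neq\pp q$. Moreover $\ell(R_{\pp q}/(\sss))=1$.
So the difference of these two equations is $\delta_{\pp q}(a,b)=0$.
\end{proof}

When $n=3$, the surfaces that we shall meet may be singular along
curves, and we have to allow $a$ and $b$ to vanish on a common curve.

\begin{theorem}\label{threedim}
If $n=3$, then $\delta_{\pp q}=0$ for every surface $\pp q$.
\end{theorem}

\begin{proof}
Every surface is generated by a prime element $f$, so Lemma~\ref{weak}
applies to it. We write $\delta_f$ for $\delta_{(f)}$.

{\em Step 1: localization at a curve.} Let $h\in R\setminus(f)$, and
let $g,g'\in R\setminus(f)$ generate the same ideal of $R_{\pp p}/(f)$
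for every curve $\pp p\supset(f,h)$. Then $wg\equiv w'g'$ modulo $f$
for some $w,w'\in R\setminus(f)$ outside all these curves.
Lemma~\ref{weak} gives $\delta_f(w,h)=\delta_f(w',h)=0$, and hence
\begin{equation}\label{eq:move}
\delta_f(g,h)=\delta_f(g',h).
\end{equation}

Fix a curve $\pp p$ containing $f$. Put $O=R_{\pp p}/(f)$, and let
$\nu$ be the order function of the two-dimensional regular local ring
$R_{\pp p}$. For $g\in R\setminus(f)$ and $N\gg0$, adding an element of
$\pp p^N$ to $g$ changes neither $gO$ nor $\nu(g)$. By coset avoidance
we can thereby {\em move} $g$ out of any finite set of surfaces and of
curves other than $\pp p$.

Consequently, any two nonzero principal ideals of $O$ have generators
$g,h\in R$ such that no curve other than $\pp p$ contains $(f,g,h)$.
The element $\delta_f(g,h)$ does not depend on this choice. Indeed, let
$g',h'$ be another choice, and move $h$ to an element $h''$ outside the
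curves other than $\pp p$ that contain $(f,gg')$. Then (\ref{eq:move})
and antisymmetry give
\[
\delta_f(g,h)=\delta_f(g,h'')=\delta_f(g',h'')=\delta_f(g',h').
\]
We obtain a pairing $\epsilon_{f,\pp p}$ on the nonzero principal
ideals of $O$. It is antisymmetric. It also turns products into sums,
as one sees by choosing generators of the two factors first and then
moving the other argument.

Now let $g,h\in R\setminus(f)$ be arbitrary. For each curve
$\pp p\supset(f,h)$, move $g$ to an element $g_{\pp p}$ outside the
other curves containing $(f,h)$. By (\ref{eq:move}),
\[
\delta_f(g,h)=\delta_f\Big(\prod_{\pp p}g_{\pp p},\,h\Big)
=\sum_{\pp p\supset(f,h)}\epsilon_{f,\pp p}(g,h).
\]
It therefore suffices to fix $\pp p$ and prove that
$\epsilon_f:=\epsilon_{f,\pp p}$ vanishes for every prime element
$f\in\pp p$. We induct on $\nu(f)$.

Suppose that $f,g,h$ are pairwise coprime and that no curve other than
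$\pp p$ contains all three. Let $g_i$ and $h_j$ be the prime factors of
$g$ and $h$ that lie in $\pp p$, repeated according to multiplicity.
For each curve, apply its homomorphism from Theorem~\ref{localize} to
the identity of Theorem~\ref{kato}, and add the results. The prime
factors outside $\pp p$ contribute zero by Lemma~\ref{weak}. Thus
\begin{equation}\label{eq:cyclic}
\epsilon_f(g,h)+\sum_i\epsilon_{g_i}(h,f)+\sum_j\epsilon_{h_j}(f,g)=0.
\end{equation}

{\em Step 2: the case $\nu(f)=1$.} Here $O$ is a discrete valuation
ring, with valuation $v$ say. So $\epsilon_f(g,h)=v(g)v(h)\,e(f)$ for
some $e(f)\in A$, and antisymmetry gives $2e(f)=0$.

The field $k(\pp p)$ is infinite. Starting with $f_1=f$, we can
therefore choose $f_2,f_3,f_4\in R$ of order one such that the four
leading forms are pairwise independent. By coset avoidance with
$\pp p^2$, we can choose each $f_i$ outside the curves other than
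$\pp p$ that contain two of its predecessors. At each stage we replace
$f_i$ by its unique prime factor in $\pp p$. Then (\ref{eq:cyclic})
shows that any three of $e(f_1),\dots,e(f_4)$ have sum zero. These four
elements are therefore equal, and $3e(f)=0$. Hence $e(f)=0$.

{\em Step 3: the case $\nu(f)\geq2$.} Choose $y\in R$ of order one
whose leading form does not divide that of $f$. Let $w$ be the
valuation of $R_{\pp p}/(y)$. Then $w(f)=\nu(f)$, and $w\geq\nu$ in
general. Write a nonzero element of $O$ as $y^ig$, with
$g\in R_{\pp p}$ and $i$ maximal. Then $g\notin(f,y)R_{\pp p}$, so
$\nu(g)\leq w(g)<\nu(f)$. Also $\nu(y)<\nu(f)$.

It is thus enough to show that $\epsilon_f(g,h)=0$ for $g,h\in R$ of
order less than $\nu(f)$. Move $h$ so that it is coprime to $fg$ and
lies in no curve other than $\pp p$ containing $(f,g)$. Now
(\ref{eq:cyclic}) applies, and both sums in it vanish by the induction
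hypothesis.
\end{proof}

\section{Additive Functions and the Colength}\label{colength}

A singular curve need not lie on a regular surface in $\Spec R$. Its
normalization, however, lies on a regular surface that is finite over
$R$.

\begin{theorem}\label{surface}
Let $R$ be a complete regular local ring of dimension $n\geq3$, let
$x\in\pp m\setminus\pp m^2$, and let $\pp p$ be a curve. Write $V$ for
the normalization of $R/\pp p$. Then there is a surface
$\pp q\subset\pp p$ whose normalization $(S,\pp n)$ has these
properties.
\begin{itemize}
\item[(a)] The ring $S$ is regular, and the image of $x$ is not in
$\pp n^2$.
\item[(b)] There is an $s\in\pp n\setminus\pp n^2$ with $S/(s)\cong V$
as $R$-algebras.
\item[(c)] If $n\geq4$, then $(R/\pp q)_{\pp r}=S_{\pp r}$ for every
prime $\pp r\neq\pp m$ of $R$.
\end{itemize}
\end{theorem}

\begin{proof}
The ring $V$ is a discrete valuation ring that is finite over $R$.
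Write $V=P/\pp P$ with $P=R[T_1,\dots,T_r]$ and $r\geq1$, and let
$\pp M$ be the preimage in $P$ of the maximal ideal of $V$. The ring
$P_{\pp M}$ is regular of dimension $n+r$. Its fiber over $\pp m$ is
regular, so $x\notin\pp M^2P_{\pp M}$. Since $V$ is regular,
$\pp PP_{\pp M}$ is generated by part of a regular system of
parameters
\[
h_1,\dots,h_m,\ s\ \in\pp P,\qquad m=n+r-2\geq r+1.
\]
We choose it so that the class of $x$ in $\pp M/\pp M^2$ is not in the
span of the classes of $h_1,\dots,h_m$. These properties persist when
the $h_i$ are changed by elements of $\pp M\pp P$. We make three such
changes, and we write $B=P/(h_1,\dots,h_m)$ at every stage.

{\em Step 1: finiteness.} For $1\leq j\leq r$, the ideal $\pp P$
contains a monic polynomial in $T_j$ over $R$. Add a high power of it
to $h_j$. The homogeneous part of highest degree of $h_j$ is then
$T_j^{d_j}$ with $d_j\geq2$, so $P/(h_1,\dots,h_r)$ is finite over $R$.
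The later changes of $h_1,\dots,h_r$ have degree at most one and
preserve this.

{\em Step 2: the fiber over $\pp p$.} The prime $\pp P$ defines a
rational point $\tau$ of $\Spec k(\pp p)[T_1,\dots,T_r]$. Choose
$c\in\pp m\setminus\pp p$ with $cV\subset R/\pp p$, and $c_j\in R$ with
$cT_j-c_j\in\pp P$. Add $c^e(cT_j-c_j)$ to $h_j$ for $1\leq j\leq r$,
where $e\geq 1$. This adds $c^{e+1}$ times the identity to the Jacobian
matrix of $h_1,\dots,h_r$ at $\tau$. The powers of $c$ are distinct in
$k(\pp p)$, so the new matrix is invertible for a suitable $e$.

Only finitely many primes of $P$ other than $\pp P$ lie over $\pp p$
and contain $h_1,\dots,h_r$, and none of them contains $\pp M\pp P$. By
coset avoidance we may assume that $h_{r+1}$ lies in none of them. Then
$B\otimes_Rk(\pp p)=k(\pp p)$.

{\em Step 3: the other fibers, for $n\geq4$.} Let
$U=\Spec R\setminus V(\pp p)$, a scheme of dimension at most $n-1$. Let
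$H$ be the disjoint union of the $U$-scheme of pairs of distinct points
of $\mathbb A^r$ and the $U$-scheme $\mathbb A^r\times\mathbb P^{r-1}$
of points with a tangent direction. The points of $H$ give subschemes
$Z$ of length two in the fibers of $\mathbb A^r_U$, and the fibers of
$H\to U$ have dimension at most $2r$.

Let $X_1,\dots,X_M$ be the coefficients of $m$ generic polynomials
$l_1,\dots,l_m$ of degree at most one in $T_1,\dots,T_r$. Let
$I\subset H\times\mathbb A^M$ be the closed subscheme on which every
$h_i+l_i$ vanishes on $Z$. Polynomials of degree at most one induce all
functions on $Z$. So the fibers of $I\to H$ are affine spaces of
dimension $M-2m$, and
\[
\dim I\leq(n-1)+2r+M-2m=M+3-n<M.
\]
The generic points of $I$ lie over finitely many primes in $U$, and we
choose $z\in\pp m\pp p$ outside these primes. The powers of $z$ are
distinct in their residue fields. Hence for a suitable $e\geq1$ the
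function $X_1-z^e$ vanishes at no generic point of $I$, and cutting $I$
by it lowers the dimension. We repeat this with $X_2,\dots,X_M$ and
arrive at the empty scheme.

We have found $l_1,\dots,l_m$ with coefficients in $\pp m\pp p$ such
that, after $h_i$ is replaced by $h_i+l_i$, no geometric fiber of
$\Spec B$ over $U$ contains a subscheme of length two. These fibers
have length at most one, and the fiber over $\pp p$ has not changed.

{\em Conclusion.} As $R$ is complete and $B$ is finite over $R$, the
ring $S=B_{\pp M}$ is a direct factor of $B$. It is regular of
dimension two and satisfies (a) and (b). The kernel $\pp q$ of $R\to S$
is a surface contained in $\pp p$. By Step~2 and Nakayama's lemma,
$R_{\pp p}\to S_{\pp p}$ is surjective. Thus $S$ is birational over
$R/\pp q$, and so it is the normalization. For $n\geq4$, Step~3 shows
in the same way that $R_{\pp r}\to S_{\pp r}$ is surjective for every
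$\pp r\neq\pp m$, which is (c).
\end{proof}

\begin{theorem}\label{main}
Let $(R,\pp m)$ be a regular local ring of dimension $n\geq1$, and let
$\chi$ be an additive function on $R$ with values in an abelian group.
Then for every system $f_1,\dots,f_n$,
\[
\chi(f_1,\dots,f_n)=\ell(R/(f_1,\dots,f_n))\cdot\chi(\pp m).
\]
\end{theorem}

\begin{proof}
We may work under Assumption~\ref{assume}. By
Theorem~\ref{localize}(a), it suffices to prove that $\chi_{\pp p}=0$
for every curve $\pp p$. Fix $x\in\pp m\setminus\pp m^2$, and let
$\pp q$, $(S,\pp n)$ and $s$ be as in Theorem~\ref{surface}. We first
show that
\begin{equation}\label{eq:onS}
\delta_{\pp q}(a,b)=0\quad\mbox{for all nonzero coprime }a,b\in S.
\end{equation}
For $n=3$ this follows from Theorem~\ref{threedim}. Let $n\geq4$. By
Theorem~\ref{surface}(c), the ring $R/\pp q$ is regular away from
$\pp m$, so Lemma~\ref{weak} applies to $\pp q$. Moreover
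$\pp m^NS\subset R/\pp q$ for some $N$. By prime avoidance there are
$w,w'\in\pp m^N\setminus\pp q$ such that, in $S$, the element $w$ is
coprime to $b$ and $w'$ is coprime to $aw$. The elements $aw,w,bw',w'$
all lie in $R/\pp q$. By lying over, each of the first two is disjoint
on $\pp q$ from each of the last two. Now Lemma~\ref{weak} gives
(\ref{eq:onS}), since $a=aw/w$ and $b=bw'/w'$.

For $a\in\pp n\setminus\pp n^2$, the ring $S/(a)$ is a discrete
valuation ring, and $aS$ lies over a curve $\pp p_a$ of $R$. Define
\[
\chi_a=\chi_{\pp p_a}\circ\Nm_{k(aS)/k(\pp p_a)}:\ k(aS)^*\to A.
\]
If $u$ is a unit of $S$, then $\chi_a(u)=\delta_{\pp q}(a,u)=0$. Hence
$\chi_a$ is the valuation of $S/(a)$ multiplied by an element
$c_a\in A$. If $(a,b)=\pp n$, then
\[
c_a-c_b=\chi_a(b)-\chi_b(a)=\delta_{\pp q}(a,b)=0.
\]
The two-dimensional vector space $\pp n/\pp n^2$ contains at least
three lines. So there is a $t\in S$ with $(s,t)=(x,t)=\pp n$, and
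$c_s=c_t=c_x$. The curve $\pp p_x$ contains $x$, so $c_x=0$ by
Theorem~\ref{localize}(b). Finally $S/(s)=V$ has quotient field
$k(\pp p)$, and therefore $\chi_{\pp p}=\chi_s=0$.
\end{proof}

\begin{remark}
Some hypothesis on the singularities of $R$ is necessary. Let
$R=k[[t^2,t^3]]$, and send a nonzero element
$a\,t^m(1+ct+\cdots)$ to $c\in k$. This function satisfies (A1) and
(A2). It takes different values at $t^2$ and $t^2+t^3$, although both
elements generate ideals of colength two.
\end{remark}

\section{A Comparison with Fulton's Algorithm}\label{comparison}

Let $k$ be a field, let $p=(a_1,\dots,a_n)\in k^n$, and let $R$ be the
local ring of $k[x_1,\dots,x_n]$ at $p$. Call an $n$-tuple of
polynomials {\em admissible} if it is a system of $R$. This means that
$p$ is an isolated common zero or is not a common zero. We consider the
following rules for a function $I$ on admissible tuples, which are the
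$n$-variate forms of Fulton's rules ({\em cf.}~\cite{MMV}).
\begin{itemize}
\item[(F1)] $I$ is invariant under permutations of the polynomials.
\item[(F2)] $I$ does not change when a polynomial combination of
$f_1,\dots,f_{n-1}$ is added to $f_n$.
\item[(F3)] $I(f_1,\dots,f_{n-1},gh)=I(f_1,\dots,f_{n-1},g)
+I(f_1,\dots,f_{n-1},h)$.
\item[(F4)] $I(f_1,\dots,f_n)=0$ if $f_i(p)\neq0$ for some $i$.
\item[(F5)] $I(x_1-a_1,\dots,x_n-a_n)=1$.
\end{itemize}
The list omits invariance under changes of coordinates and the axiom on
tangent cones. Neither is needed.

\begin{corollary}\label{complete}
\begin{itemize}
\item[(a)] The intersection multiplicity $\dim_kR/(f_1,\dots,f_n)$ is
the only integer-valued function that satisfies {\rm(F1)--(F5)}.
\item[(b)] For every admissible tuple, the equation
$I(f_1,\dots,f_n)=\dim_kR/(f_1,\dots,f_n)$ is an integer linear
combination of finitely many instances of {\rm(F1)--(F5)}.
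\end{itemize}
\end{corollary}

\begin{proof}
Let $I$ take values in an abelian group and satisfy (F1)--(F4). By
(F1), (F3) and (F4), its value does not change when some $f_i$ is
multiplied by a polynomial that is nonzero at $p$. So $I$ extends to
all systems of $R$ by clearing denominators. The extension satisfies
(A2). It is invariant under permutations, multiplication by units, and
elementary operations over $R$, and hence under $\operatorname{GL}_n(R)$.

Two systems that generate the same proper ideal are minimal generating
sets of it, so they differ by an invertible matrix. On the unit ideal
$I$ vanishes by (F4). Thus $I$ is additive, and Theorem~\ref{main}
applies. This gives (a). For (b), take for $I$ the natural map to the
free abelian group on admissible tuples modulo all instances of
(F1)--(F4).
\end{proof}

\begin{remark}
A tuple is admissible exactly when
$w\,(x_i-a_i)^N\in(f_1,\dots,f_n)$ for all $i$, for some $N$ and some
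polynomial $w$ with $w(p)\neq0$. So if $k$ is computable, the instances
of the rules can be listed. By Corollary~\ref{complete}(b), a search
through their integer combinations ends on every admissible input, and
returns the multiplicity together with a derivation of it. This shows
that the failures of the existing procedures are not caused by a
missing rule. The search itself is not practical.
\end{remark}

In the proof of Theorem~\ref{fulton}, the rule (F3) is only read from
left to right, so the multiplicity appears as a sum of smaller
multiplicities. Our proof also reads it from right to left, for
instance when it passes from $f$ to $gf$ in Lemma~\ref{link}. The last
theorem shows that this cannot be avoided.

\begin{theorem}\label{subtraction}
Let $k$ be infinite, let $n\geq3$, let $p$ be the origin, and let
$f_1,\dots,f_n$ be general forms of degree four. Then no minimal
generator of the ideal $(f_1,\dots,f_n)R$ is a product of two elements
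of $\pp m$. In particular, a procedure that only changes generators and
splits products cannot reduce this system to systems of smaller
multiplicity.
\end{theorem}

\begin{proof}
We count dimensions over the algebraic closure of $k$. In the
projective space of quartic forms, the products of a linear and a cubic
form, and the products of two quadratic forms, are closed subsets of
codimension at least
\[
\binom{n+2}{4}-(n-1)\qquad\mbox{and}\qquad\binom{n+3}{4}-n(n+1)+1,
\]
respectively. Both numbers are at least $n$ when $n\geq3$. Hence a
general linear subspace of dimension $n-1$ misses both subsets. Thus
the $f_i$ form a regular sequence, and every nonzero $k$-linear
combination of them is irreducible.

The leading form of a minimal generator of $(f_1,\dots,f_n)R$ is such a
combination. The leading form of a product of two elements of $\pp m$
is reducible, so no minimal generator is such a product.
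\end{proof}

\end{document}
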